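# The valuation criterion for normal bases fails over almost every p-adic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a totally ramified Galois $p$-extension of local fields of characteristic $p$, every element of a suitable valuation generates a normal basis. Elder asked whether this remains true in characteristic zero, apart from an evident Kummer obstruction. For abelian extensions of fields without $p$-th roots of unity, it was proved by de Smit, Florence and Thomas. We show that the answer is no: for each $p$, all but finitely many $p$-adic fields have a totally ramified Galois $p$-extension in which no valuation guarantees a normal basis. In the opposite direction, we prove the criterion for every $p$-group when the different is small. We also answer a question of de Smit, Florence and Thomas by showing that the criterion can be lost over an intermediate field, even in a cyclic extension.

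## 1. Introduction

Let $L/K$ be a finite Galois extension of local fields of residue characteristic $p$, with group $G$, degree $n$ and different exponent $d$. The *valuation criterion* $\mathrm{VC}(L/K)$ is the statement that, for some integer $i$, every $x\in L$ with $v_L(x)=i$ generates a normal basis of $L/K$. It can hold only if $L/K$ is a totally ramified $p$-extension, and only with $i\equiv -d-1 \pmod n$ [E, dSFT].

### Previous results

- Byott and Elder [BE] proved the criterion for totally ramified elementary abelian $p$-extensions of $p$-adic fields whose upper ramification breaks are prime to $p$. They noted that it fails for $K(\pi^{1/p})/K$ when $\mu_p\subset K$ and $\pi$ is a uniformizer.
- In characteristic $p$ it holds for every totally ramified Galois $p$-extension. This is due to Thomas [T] for abelian groups and to Elder [E] in general. Byott [B] extended it to Hopf–Galois extensions.
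- In characteristic zero, de Smit, Florence and Thomas [dSFT] settled the abelian case, apart from an exceptional case at $p=2$. Call $K$ *regular* if $\mu_p\not\subset K$. They proved that every totally ramified abelian $p$-extension of a regular field satisfies the criterion.

Elder [E, Question 1] asked whether his theorem holds in characteristic zero once the Byott–Elder example is allowed for. Over a regular field that example cannot occur, so the question is whether the criterion always holds. We know of no earlier answer.

### New results

A *$p$-adic field* is a finite extension of $\mathbb Q_p$. We write $e$ for its absolute ramification index.

**Theorem A.** *For every prime $p$, all but finitely many $p$-adic fields $K$ have a totally ramified Galois $p$-extension $L$ for which $\mathrm{VC}(L/K)$ fails. More precisely, let $p$ be odd.*

1. *If $e\ge 9p^3$, there is such an extension with group $C_p\wr C_p$.*
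2. *For every $e$, there is such an extension whenever the residue field of $K$ is sufficiently large in terms of $p$ and $e$.*

The content of the theorem lies in the regular case. There every intermediate field of $L/K$ is regular, so every abelian layer of $L/K$ satisfies the criterion. The obstruction is therefore a non-abelian one.

"All but finitely many" cannot be replaced by "all". For odd $p$, a totally ramified Galois $p$-extension of $\mathbb Q_p$ has cyclic Frattini quotient by class field theory. It is therefore cyclic, and satisfies the criterion by [dSFT].

The proofs also apply to algebraically closed residue fields. Together with Elder's theorem, they give the following.

**Corollary.** *Let $K$ be a complete discretely valued field with algebraically closed residue field of characteristic $p$. All finite Galois $p$-extensions of $K$ satisfy the valuation criterion if and only if $K$ has characteristic $p$.*

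A quantitative form of Elder's theorem does survive. Let $G=D_1\supseteq D_2\supseteq\cdots$ be the Zassenhaus filtration of a nontrivial $p$-group, and let $c(G)$ be the largest $i$ with $D_i\neq1$. For groups of exponent $p$ this is the nilpotency class. Put $\delta=(d+1-n)/n$. This number is smaller than the largest upper ramification break.

**Theorem B.** *Let $L/K$ be a totally ramified Galois $p$-extension of $p$-adic fields with*
$$\delta<\frac{e}{(p-1)\,c(G)}.$$
*Then every $x\in L$ with $v_L(x)\equiv-d-1\pmod n$ generates a normal basis of $L$ over $K$, and over every intermediate field.*

De Smit, Florence and Thomas asked whether $\mathrm{VC}(M/K)$ implies $\mathrm{VC}(M/E)$ for $K\subset E\subset M$, noting that this was unknown even for abelian extensions [dSFT, after Corollary 3.4].

**Theorem C.** *For every $p$ there is a cyclic extension $M$ of $K=\mathbb Q_p(\mu_{p^2})$ of degree $p^4$ such that $\mathrm{VC}(M/K)$ holds and $\mathrm{VC}(M/E)$ fails, where $E$ is the subfield of degree $p$ over $K$.*

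Theorem A(1) is proved in §3 by an explicit construction with the Artin–Hasse exponential. Theorem A(2) uses a different mechanism: §4 reduces it to a property of a linear code attached to the conjugates of one element, and §5 constructs that element. Theorems B and C are proved in §§6–7.

We do not determine the finite exceptional set in Theorem A. We do not know whether it contains any field other than $\mathbb Q_p$.

## 2. Preliminaries

Let $K$ be a $p$-adic field with residue field $k$ and uniformizer $\pi$. On all extensions of $K$ we use the valuation $v$ with $v(\pi)=1$, so that $v(p)=e$. We write $O(s)$ for an element of valuation at least $s$, $\mathfrak m$ for the elements of positive valuation, and $[\beta]$ for the Teichmüller lift of $\beta\in k$. A *unit* is an element of valuation $0$.

We use three results of [dSFT]. In each, $L/K$ is a totally ramified Galois $p$-extension with group $G$.

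**(F1)** (Proposition 1.2.) $\mathrm{VC}(L/K)$ holds if and only if every nonzero $K[G]$-submodule of $L$ contains a unit.

**(F2)** (Lemma 3.5.) If $K'/K$ is finite and tame, then $\mathrm{VC}(LK'/K')$ implies $\mathrm{VC}(L/K)$.

**(F3)** (Theorem 1.4.) Let $G$ be abelian of exponent $m$, and let $r=\#\mu_m(K)$. Exclude the case $p=r=2$, $8\mid m$. Then $\mathrm{VC}(L/K)$ holds if and only if every cyclic layer $F/E$ of degree $r$, with $K\subset E\subset F\subset L$, is generated by an $r$-th root of a unit of $E$.

If some elements have distinct valuations modulo $\mathbb Z$, then the valuation of a $K$-linear combination of them is the least valuation of its terms. If $r$ is a power of $p$ and $v(x),v(y)\ge s$, then
$$(x+y)^r=x^r+y^r+O(e+rs).\tag{2.1}$$
Two ramified cyclic extensions of degree $p$ with different breaks have a totally ramified compositum of degree $p^2$, since unramified base change preserves breaks.

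For an additive subgroup $\Lambda\subset k$ of order $q$, put
$$\bar P(X)=\prod_{\beta\in\Lambda}(X-\beta)=\sum_l\lambda_lX^{p^l},\qquad P(X)=\sum_l[\lambda_l]X^{p^l}.$$
Let $\Lambda'$ be a coset of $\Lambda$. Expanding $\sum_{\eta\in\Lambda'}(X-\eta)^{-1}=\lambda_0/(\bar P(X)-\text{const})$ at infinity gives
$$\sum_{\eta\in\Lambda'}\eta^{q-1}=\lambda_0\ne0.\tag{2.2}$$

For $p$ odd and $\Lambda=\mathbb F_p$ we have $P=X^p-X$, and the next lemma goes back to MacKenzie and Whaples [MW].

**Lemma 2.1.** *Let $\Omega\supset K$ be a complete valued field. Let $b\geq0$ and $0<\rho\le e-(p-1)b/p$. Let $x,w\in\Omega$ satisfy $v(x)\ge-b/q$ and $v(w)\ge\rho$. Then $P(X)=P(x)+w$ has $q$ roots in $\Omega$, one of the form $x+[\beta]+O(\rho)$ for each $\beta\in\Lambda$.*

*Proof.* For $0<i<p^l$, the integer $\binom{p^l}{i}$ is divisible by $p$, and by $p^2$ unless $p^{l-1}\mid i$. So the coefficients of $P(x+Y)-P(x)-P(Y)$ have valuation at least $\min(e-(p-1)b/p,\ 2e-b)\ge\rho$. Also $P([\beta])=O(e)$, and $P'$ reduces to $\lambda_0\neq0$. Apply Hensel's lemma at $Y=[\beta]$. ∎

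## 3. Proof of Theorem A(1)

Let $p$ be odd and $e\ge9p^3$. We construct an extension with a submodule of dimension $p(p-1)$ whose valuations modulo $\mathbb Z$ are exactly the numbers $i/p^2$ with $p\le i<p^2$.

### 3.1. The extension

Put $N=4p$, $\hbar=\pi^N$ and $b=p^2N-1$. Let $E=K(t)$, where $t^p-t=\pi^{-b}$. By Lemma 2.1, $E/K$ is cyclic and totally ramified of degree $p$, with break $b$. It has a generator $\sigma$ with $\sigma^it=t+i+O(e-b)$.

Put $\xi=\hbar^pt$, choose $x\in\bar K$ with $x^p=\xi$, and put $x_i=x+i\hbar$ for $0\le i<p$. Then
$$v(\xi)=\tfrac1p,\qquad \xi^p=\pi+O(pN),\qquad \sigma^i\xi=x_i^p+O(e-b)=\xi+O(pN).\tag{3.1}$$

Let $\varpi^{p-1}=-p$. Put $K'=K(\varpi)=K(\mu_p)$ and $E'=EK'$, and let $\sigma$ act trivially on $K'$. For $g\in\mathrm{Gal}(\bar K/K)$ there is $\omega(g)\in\mu_{p-1}\subset\mathbb Z_p$ with $g\varpi=\omega(g)\varpi$ and $g\zeta=\zeta^{\omega(g)}$ for $\zeta\in\mu_p$. Choose $\theta\in\varpi\pi^{\mathbb Z}$ such that $\kappa=\theta^{p-1}\in K$ satisfies $2\le v(\kappa)\le p$. Thus $0<v(\theta)\le3/2$.

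Let
$$\mathrm{AH}(Y)=\exp\Big(\sum_{l\geq0}Y^{p^l}/p^l\Big)=\sum_jA_jY^j\in\mathbb Z_p[[Y]]$$
be the Artin–Hasse series. It gives a bijective isometry $\mathfrak m\to1+\mathfrak m$, and $\mathrm{AH}(uY)=\mathrm{AH}(Y)^u$ for $u\in\mu_{p-1}$. For $0\le m\le p-1$ define
$$F_m(Y)=m!\sum_{l\ge0}A_{m+l(p-1)}\,\kappa^l\,Y^{m+l(p-1)}\in\mathcal O_K[[Y]].$$
Then
$$F_m\equiv Y^m \pmod\kappa,\qquad F_0=1+\frac{\kappa F_{p-1}}{(p-1)!},\qquad \mathrm{AH}(\theta Y)^u=\sum_{m=0}^{p-2}\frac{u^m\theta^m}{m!}F_m(Y).\tag{3.2}$$

Put
$$C(Y)=F_0(Y)/F_1'(Y)\in1+\kappa\mathcal O_K[[Y]],\qquad Z(T)=T^p+\pi\,C(T^p)\,T^{p-1}.$$
The factor $C$ is chosen to produce the last cancellation in Lemma 3.2. Let $Z^{(p)}$ be the series obtained by raising each coefficient of $Z$ to the $p$-th power. Put
$$\alpha=Z^{(p)}(\xi)\in E,\qquad w=\mathrm{AH}(\theta^p\alpha)\in E',$$
$$S_i=\{z\in\bar K:\ v(\theta z)>0,\ \mathrm{AH}(\theta z)^p=\sigma^iw\}.$$
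Finally, let $L=E(S_0\cup\dots\cup S_{p-1})$.

**Lemma 3.1.** *The extension $L/K$ is Galois and totally ramified, with group $C_p\wr C_p$. An automorphism that restricts to $\sigma^l$ on $E$ maps $S_i$ to $S_{i+l}$.*

*Proof.* The map $z\mapsto y=\mathrm{AH}(\theta z)$ identifies $S_i$ with the set of $p$-th roots of $\sigma^iw$. Let $g\in\mathrm{Gal}(\bar K/K)$ restrict to $\sigma^l$ on $E$, and put $u=\omega(g)$. Then
$$g(y)=\mathrm{AH}(\theta\, gz)^u,\qquad g(\sigma^iw)=(\sigma^{i+l}w)^u.$$
So $gS_i=S_{i+l}$. In terms of $y$, the action is $y\mapsto g(y)^{1/u}$, which commutes with multiplication by $\mu_p$. Hence $L/K$ is Galois and its group embeds in $C_p\wr C_p$.

Consider the norm $w^*=\prod_i\sigma^iw\in K'$. By (3.1),
$$w^*=w^p+O(pN)=\mathrm{AH}(\theta^{p^2}\alpha^p)+O(pN),$$
$$\alpha^p=\pi^p+(\text{unit})\,\pi^{p^2+p-1}+O(pN).$$
Therefore $w^*=\mathrm{AH}(\theta^p\pi)^p(1+\varepsilon)$, where
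$$v(\varepsilon)=p^2v(\theta)+p^2+p-1<pN.$$

Let $e'$ be the ramification index of $K'/K$. The integer $e'v(\varepsilon)$ is prime to $p$. So $K'(\sqrt[p]{w^*})/K'$ is ramified, with break $e'(pe/(p-1)-v(\varepsilon))$. This exceeds the break $e'b$ of $E'/K'$. Thus $E'(\sqrt[p]{w^*})/E'$ is ramified of degree $p$.

It follows that $w$ generates a free $\mathbb F_p[\langle\sigma\rangle]$-submodule of $E'^*/E'^{*p}$. Its unique minimal submodule is spanned by $w^*$. The classes defining unramified extensions form a submodule not containing $w^*$, so they meet this free module trivially.

Hence $LK'/E'$ is totally ramified of degree $p^p$. Since $[K':K]$ is prime to $p$, the extension $L/K$ is totally ramified of degree $p^{p+1}$. ∎

### 3.2. A submodule without units

For $z\in S_i$, the congruence $\mathrm{AH}(Y)^p\equiv \mathrm{AH}(Y^p) \pmod p$ and (3.1) give
$$(\theta z)^p=\theta^p\sigma^i\alpha+O(e)=(\theta Z(x_i))^p+O(e-b).$$
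Since $(e-b)/p-3/2\ge pN$, we obtain
$$z=Z(x_i)+O(pN).\tag{3.3}$$

Let $V\subset L$ be the $K$-span of the elements
$$\sigma^i(\xi)F_m(z),\qquad 0\le i<p,\quad z\in S_i,\quad 0\le m\le p-2.$$
It is Galois stable by Lemma 3.1. By (3.2), the $K'$-span of $F_0(z),\dots,F_{p-2}(z)$ equals that of the elements $\mathrm{AH}(\theta z)^u$ with $u\in\mu_{p-1}$. This span does not depend on $z\in S_i$. As $L$ and $K'$ are linearly disjoint over $K$,
$$\dim_KV\le p(p-1).\tag{3.4}$$

Put $g_m(T)=F_m(Z(T))$ for $0\le m\le p-1$. Let $U$ be the $\mathcal O_K$-span of the derivatives $g_m^{(\nu)}$ with $0\le m\le p-2$ and $0\le \nu\le p-1$. Choose $z_i\in S_i$. For these $m$ and $\nu$, Taylor's formula together with (3.1) and (3.3) gives
$$\hbar^{-\nu}\sum_{i=0}^{\nu}(-1)^{\nu-i}\binom{\nu}{i}\sigma^i(\xi)F_m(z_i)=\xi\,g_m^{(\nu)}(x)+O(N).$$
Since $N-p-2\ge 2$, it follows that
$$\text{for each }g\in\pi^{-p-2}U,\text{ the space }V\text{ contains an element }\xi g(x)+O(2).\tag{3.5}$$

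**Lemma 3.2.** *For each $j$ with $0\le j<p(p-1)$, there is a series in $\pi^{-p-2}U\cap\mathcal O_K[[T]]$ whose reduction modulo $\pi$ is a nonzero scalar multiple of $T^j$.*

*Proof.* By (3.2), $g_{p-1}^{(\nu)}\in\kappa^{-1}U$ for $1\le\nu\le p-1$. All the series we produce lie in $\kappa^{-1}\pi^{-2}U\subset\pi^{-p-2}U$.

Since $\pi^2\mid\kappa$, we have
$$g_m\equiv T^{pm}+m\pi T^{pm-1}\pmod{\pi^2}\qquad(1\le m\le p-1).\tag{3.6}$$
Hence, for $1\le m,\nu\le p-1$,
$$\pi^{-1}g_m^{(\nu)}\equiv(-1)^\nu\nu!\,m\,T^{pm-1-\nu}\pmod\pi.$$
This covers every $j\not\equiv-1\pmod p$.

For the remaining exponents, put $Y=T^p$ and write
$$g_m=\sum_{l\geq0}F_m^{[l]}(Y)\,(\pi C(Y))^l\,T^{l(p-1)},$$
where $F_m^{[l]}=F_m^{(l)}/l!$ has integral coefficients. Modulo $p$, series in $Y$ have derivative zero, and the $(p-1)$-th derivative of $T^{l(p-1)}$ vanishes unless $l\equiv1\pmod p$. Moreover $\kappa\mid F_m^{[l]}$ for $l\ge p$, and $\kappa\pi^{p+1}\mid p$. Therefore
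$$g_m^{(p-1)}\equiv-\pi C(Y)F_m'(Y)\pmod{\kappa\pi^{p+1}}.\tag{3.7}$$

For $0\le m\le p-2$ put
$$h_m=g_m+\frac{g_{m+1}^{(p-1)}}{(m+1)\pi}.$$
If $m\ge1$, then (3.6) and (3.7) give $h_m\equiv m\pi T^{pm-1}\pmod{\pi^2}$. So $h_m/\pi$ covers $j=pm-1$.

If $m=0$, we use $CF_1'=F_0$. Modulo $\kappa\pi^2$,
$$h_0\equiv g_0-F_0(Y)=\frac{\kappa\,(g_{p-1}-F_{p-1}(Y))}{(p-1)!}\equiv\frac{\kappa\pi}{(p-2)!}\,T^{p(p-1)-1}.$$
So $h_0/(\kappa\pi)$ covers the last exponent. ∎

Since $v(x)=1/p^2$, Lemma 3.2 and (3.5) give elements of $V$ of valuation $(p+j)/p^2$ for every $0\le j<p(p-1)$. These valuations are distinct and lie strictly between $0$ and $1$. By (3.4) the elements form a basis of $V$. So $V$ contains no unit, and $\mathrm{VC}(L/K)$ fails by (F1). ∎

## 4. A criterion for failure

In this section and the next, $p$ is odd.

Let $E/K$ be a finite extension whose Galois closure $\widetilde E$ is a totally ramified $p$-extension of $K$, of degree $D$. Let $\Sigma$ be the set of $K$-embeddings $E\to\widetilde E$. Given $a\in E$ with $v(a)\ge-1/2$, put
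$$a_n=\sum_{\gamma\in\Sigma}n_\gamma\,\gamma(a)\quad(n\in\mathbb F_p^\Sigma),\qquad A=\{n\in\mathbb F_p^\Sigma:\ a_n\in\mathfrak m\}.$$
Here the $n_\gamma$ are lifted to integers, and the class of $a_n$ modulo $\mathfrak m$ does not depend on the lifts. So $A$ is a subspace of $\mathbb F_p^\Sigma$. Let $A^\perp$ be its orthogonal for the standard pairing $\langle\ ,\ \rangle$.

**Proposition 4.1.** *Suppose that $|k|>Dp^D$ and that the following hold.*

- *(i) $-1/2\le v(a)<0$.*
- *(ii) The $\mathcal O_K$-span of the conjugates of $\pi a/p$ contains no unit.*
- *(iii) There are a function $\varphi:\Sigma\to k$ orthogonal to $A$ and a power $Q$ of $p$ such that $\sum_\gamma\varphi(\gamma)^{Q+1}\ne0$.*

*Then $K$ has a totally ramified Galois $p$-extension $L$ for which $\mathrm{VC}(L/K)$ fails.*

*Proof.* Both $\varphi$ and $\varphi^Q$ lie in $A^\perp\otimes k$, and their pairing is nonzero. Hence
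$$A^\perp\not\subset A.\tag{4.1}$$
By (ii), no $a_n$ is a unit. Hence
$$v(a_n)<0\quad\text{for } n\notin A.\tag{4.2}$$

**Step 1: choice of a constant.** We claim there is $c\in k^*$ such that, for all $n\notin A$ and all $w\in\widetilde E$,
$$[c]a_n\not\equiv w^p-w\pmod{\mathcal O_{\widetilde E}}.\tag{4.3}$$

Fix $n\notin A$ and suppose the congruence holds for some $c$ and $w$. Then $v(w)\ge-1/(2p)$. Let $y_i$ and $w_i$, for $i<0$, be the Teichmüller digits of $a_n$ and $w$ with respect to a uniformizer of $\widetilde E$. By (2.1), $cy_i=w_{i/p}^p-w_i$, where $w_{i/p}=0$ if $p\nmid i$. For each $i<0$ prime to $p$, telescoping gives
$$\sum_{l\ge0}(c\,y_{ip^l})^{p^{-l}}=0.$$
By (4.2), some $y_{ip^l}$ is nonzero. Raising the corresponding equation to a power of $p$ gives a nonzero polynomial equation for $c$ of degree at most $D$.

So each $n\notin A$ excludes at most $D$ values of $c$, one of which is $0$. There are at most $p^D$ such $n$, and the claim follows.

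**Step 2: the extension.** Let $L$ be the splitting field over $\widetilde E$ of the polynomials
$$X^p-X-[c]\gamma(a),\qquad\gamma\in\Sigma.$$
It is Galois over $K$. Put $G=\mathrm{Gal}(L/K)$ and $H=\mathrm{Gal}(L/\widetilde E)$.

Choose a root $z_\gamma$ of each polynomial. By Lemma 2.1, its roots are congruent modulo $\mathfrak m$ to $z_\gamma+i$, for $i\in\mathbb F_p$. So each $h\in H$ adds some $h_\gamma\in\mathbb F_p$ to all these roots modulo $\mathfrak m$. This embeds $H$ in $\mathbb F_p^\Sigma$. In particular $G$ is a $p$-group.

For $n\in\mathbb F_p^\Sigma$, (2.1) and Lemma 2.1 give a root $z_n\in L$ of $X^p-X-[c]a_n$ with $z_n\equiv\sum n_\gamma z_\gamma\pmod{\mathfrak m}$. Then $hz_n\equiv z_n+\langle n,h\rangle$. So $\widetilde E(z_n)$ is the field cut out by the character $\langle n,\cdot\rangle$ of $H$.

If $n\in A$, this field is $\widetilde E$ by Hensel's lemma. If $n\notin A$, it is ramified over $\widetilde E$. Indeed, otherwise it contains an integral element $\iota$ of trace $1$ over $\widetilde E$. Then $w=\mathrm{Tr}(\iota z_n)$ is congruent to $z_n$ modulo $\mathcal O_L$, which contradicts (4.3).

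Thus $L/K$ is totally ramified, and
$$H=A^\perp.\tag{4.4}$$

**Step 3: integral combinations.** Let $S$ be the set of pairs $(\gamma,z)$ with $\gamma\in\Sigma$ and $z^p-z=[c]\gamma(a)$. By (i), no standard basis vector lies in $A$. So $H$ is transitive on each fibre of $S\to\Sigma$, and $G$ is transitive on $S$.

Define a $K[G]$-linear map
$$\Psi:K^S\to L,\qquad \Psi(f)=\frac{\pi}{p-1}\sum_{(\gamma,z)\in S}f(\gamma,z)\,\gamma(a)\,z^{p-1}.$$
We have $v(\pi\gamma(a)z^{p-1})=1+(2-1/p)v(a)>0$. Hence $\Psi(\mathcal O_K^S)\subset\mathfrak m$.

Let $\mathcal C=K^\Sigma\subset K^S$ be the space of functions constant on fibres. By Newton's identities, the sum of $z^{p-1}$ over a fibre is $p-1$. So
$$\Psi(f)=\pi\sum_\gamma f(\gamma)\gamma(a)\qquad(f\in\mathcal C).\tag{4.5}$$

We claim that
$$\Psi^{-1}(\mathcal O_L)\subset\mathcal O_K^S+\mathcal C.\tag{4.6}$$
Suppose not. Then the image of $\Psi^{-1}(\mathcal O_L)$ in the torsion module $K^S/(\mathcal O_K^S+\mathcal C)$ is a nonzero $\mathcal O_K[G]$-module. As $G$ is a $p$-group, this image contains a nonzero $G$-invariant element killed by $\pi$. Represent it by
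$$f=\pi^{-1}f_1+f_2,\qquad f_1\in\mathcal O_K^S,\quad f_2\in\mathcal C,\quad \Psi(f)\in\mathcal O_L.$$
The reduction $\bar f_1\in k^S$ is not constant on all fibres. However, $g\bar f_1-\bar f_1$ is constant on fibres for every $g\in G$.

Let $\tau$ be the permutation of $S$ that fixes $\gamma$ and adds $1$ to $z$ modulo $\mathfrak m$. It commutes with $G$. So $\bar f_1\circ\tau-\bar f_1$ is $G$-invariant. It is therefore a constant $u$, and $u\ne0$.

For $h\in H$, it follows that $hf-f$ is congruent modulo $\mathcal O_K^S$ to the function $(\gamma,z)\mapsto-\pi^{-1}[u]h_\gamma$. By (4.5),
$$\Psi(hf-f)\equiv-[u]\,a_h\pmod{\mathfrak m}.$$
The left side is integral, so $h\in A$ by (4.2). Thus $H\subset A$, which contradicts (4.1) and (4.4). This proves (4.6).

**Step 4: the submodule.** Let $W\subset K^S$ consist of the functions whose sum on every fibre is zero, and put $V=\Psi(W)$. Every $K$-subspace of $\mathcal O_K^S+\mathcal C$ lies in $\mathcal C$. So $\ker\Psi\subset\mathcal C$ by (4.6), and $V\neq0$.

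Suppose $f\in W$ and $\Psi(f)$ is a unit. By (4.6), write $f=f_1+f_2$ with $f_1\in\mathcal O_K^S$ and $f_2\in\mathcal C$. Summing over fibres shows that $pf_2$ is integral. By (4.5), $\Psi(f_2)$ lies in the $\mathcal O_K$-span of the conjugates of $\pi a/p$. But $\Psi(f_2)$ is a unit, since $\Psi(f_1)\in\mathfrak m$. This contradicts (ii).

So $V$ contains no unit, and (F1) completes the proof. ∎

## 5. Proof of Theorem A(2)

We verify the hypotheses of Proposition 4.1, with $D$ bounded in terms of $p$ and $e$, when $p\mid e$ and when $e=1$. In both cases $Q$ is a power of $p$ depending only on $p$ and $e$. We put $q=Q^2$, choose a subgroup $\Lambda\subset k$ of order $q$, and define $P$ as in §2.

### 5.1. The case $p\mid e$

Put $b=e+1$. Then $p\nmid b$ and $e-(p-1)b/p\ge1/p$. Choose powers $r$ and $Q$ of $p$ with $r\ge pe$ and $Q>4rb$.

Let $E=K(t)$, where $P(t)=\pi^{-b}$. Then $v(t)=-b/q$, so $E/K$ is totally ramified of degree $q$. By Lemma 2.1 it is Galois, with automorphisms
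$$\gamma_\beta(t)=t+[\beta]+O(1/p),\qquad\beta\in\Lambda.$$
Put $s=t^r$. By (2.1), $\gamma_\beta(s)=(s+[\beta^r])(1+O(e))$.

Since $Q|v(s)|<1/4$, there is a positive integer $m\equiv-1\pmod Q$ such that
$$a=ps^m\quad\text{satisfies}\quad-\tfrac12\le v(a)\le-\tfrac14.$$
This gives (i). It also gives $mr<q$, so $1,s,\dots,s^m$ have distinct valuations modulo $\mathbb Z$. Moreover,
$$\gamma_\beta(a)=p(s+[\beta^r])^m+O(e-\tfrac12).\tag{5.1}$$

By (5.1), all conjugates of $\pi a/p$ lie in $\sum_{i=0}^m\pi\mathcal O_Ks^i+\mathfrak m$. Only the term $i=0$ can have valuation in $\mathbb Z$, and its valuation is positive. This gives (ii).

Let $n\in A$. By (5.1), every term of
$$\sum_{i=0}^mp\binom mi\Big(\sum_\beta n_\beta[\beta^r]^i\Big)s^{m-i}$$
lies in $\mathfrak m$. Take $i=Q-1$. Then $\binom mi\equiv1\pmod p$ and $v(ps^{m-i})<0$. Hence $n$ is orthogonal to $\varphi(\gamma_\beta)=\beta^{r(Q-1)}$. By (2.2),
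$$\sum_\beta\varphi(\gamma_\beta)^{Q+1}=\Big(\sum_\beta\beta^{q-1}\Big)^r\ne0.$$
This gives (iii), with $D=q$.

### 5.2. The case $e=1$

Take $\pi=p$ and $Q=p^7$. We construct $a$ as a product $jy$. The element $j$ is almost Galois invariant, and the conjugates of $y$ are controlled by a model in characteristic $p$.

**Generalized power series.** Let $\mathbb F=k((T^{\mathbb Q}))$ be the field of series with well-ordered support. Let $\mathbb K\supset K$ be its $p$-adic analogue, constructed by Poonen [P] as a quotient of $W(k)((T^{\mathbb Q}))$ in which $T$ becomes $p$. It is a complete valued field with residue field $k$. Its elements have unique expansions $\sum[c_i]p^i$ with well-ordered support.

The bijection $x=\sum c_iT^i\mapsto x^\sharp=\sum[c_i]p^i$ preserves valuations. Since Teichmüller lifts are additive modulo $p$,
$$(x+y)^\sharp=x^\sharp+y^\sharp+O(1+\min(v(x),v(y))),\qquad (xy)^\sharp=x^\sharp y^\sharp+O(1+v(xy)).\tag{5.2}$$

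Let $R\subset\mathbb F$ be the ring of series supported in $\mathbb Q_{\le0}$. Nonzero elements of $R$ have valuation at most $0$. The constant term is a ring homomorphism $R\to k$. Call its kernel $R^-$.

The map $\bar P:R^-\to R^-$ is surjective. Indeed, $\bar P$ is a composite of polynomials $X^p-\beta^{p-1}X$ with $\beta\in k^*$. Each is a rescaling of $X^p-X$, and $X^p-X=y$ has Abhyankar's solution $\sum_{i\ge1}y^{1/p^i}$.

**The first layer.** Choose $t^\flat\in R^-$ with $\bar P(t^\flat)=T^{-1}$. Then $t^\flat=T^{-1/q}+t'$ with $v(t')\ge-1/(pq)$.

In $(p^{-1/q}+t'^\sharp)^q$, the $i$-th cross term has valuation at least
$$v\Big(\binom qi\Big)-1+\frac iq\Big(1-\frac1p\Big)\ \ge\ \frac{p-1}{p^2}\ \ge\ \frac2{p^2}.$$
Apart from these cross terms and $p^{-1}$, the terms of $P((t^\flat)^\sharp)$ have valuation at least $-1/p$. By (5.2) their sum is $O(1-1/p)$. So $P((t^\flat)^\sharp)=p^{-1}+O(2/p^2)$.

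By Lemma 2.1, $P(X)=p^{-1}$ has roots
$$t_\beta=(t^\flat+\beta)^\sharp+O(2/p^2)\in\mathbb K,\qquad\beta\in\Lambda.$$
Put $t=t_0$. Then $K(t)/K$ is Galois of degree $q$, again by Lemma 2.1.

**The second layer.** Put $m=1+q/p^2$. The subgroup $\bar P(k)$ has index at most $q$ in $k$. So if $|k|>q^q$, there is $\epsilon\in k^*$ with $\epsilon\beta^m\in\bar P(k)$ for all $\beta\in\Lambda$.

The equation $\bar P(X)=\epsilon(t^\flat+\beta)^m$ then has $q$ roots $u^\flat_{\beta,\eta}\in R$. We index them by their constant terms $\eta$, which run over a coset $\Lambda_\beta$ of $\Lambda$. Since $(m-1)v(t)=-1/p^2$, (5.2) gives
$$P((u^\flat_{\beta,\eta})^\sharp)=[\epsilon]t_\beta^m+O(1/p^2).$$
By Lemma 2.1, $P(X)=[\epsilon]t_\beta^m$ has roots
$$u_{\beta,\eta}=(u^\flat_{\beta,\eta})^\sharp+O(1/p^2)\in\mathbb K.$$
They have valuation $-m/q^2$. So each generates an extension of $K(t)$ of degree $q$, which is Galois by Lemma 2.1.

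Put $u=u_{0,0}$ and $E=K(t,u)$. The $q^2$ embeddings of $E$ are
$$\gamma_{\beta,\eta}:(t,u)\mapsto(t_\beta,u_{\beta,\eta}).$$
The Galois closure $\widetilde E$ is a $p$-extension of $K$ of degree $D\le q^{q+1}$. It lies in $\mathbb K$, so it is totally ramified.

**An almost invariant element.** We approximate $p^{-1/p^3}$ inside $E$. The near invariance of such elements is familiar from the Ax–Sen–Tate theorem; see [LB].

Put $r=p^3$ and
$$s=[\epsilon^{-1/r}]\;t^{-q/p^5}\sum_{l\ge3}[\lambda_l^{1/r}]\,u^{p^{l-3}}\in E.$$
By (2.1) and the equation $P(u)=[\epsilon]t^m$,
$$s^r=t-[\epsilon]^{-1}t^{-q/p^2}\sum_{l\le2}[\lambda_l]u^{p^l}+O(1-1/q)=t+O(p^{-3}).$$
For $\gamma=\gamma_{\beta,\eta}$ we get $\gamma(s)^r=s^r+[\beta]+O(p^{-3})$. Hence $\gamma(s)=s+[\beta^{1/r}]+O(p^{-6})$.

Now put $j=\sum_l[\lambda_l^{1/r}]s^{p^l}$. Since $\bar P(\beta)=0$, (2.1) gives
$$v(j)=-p^{-3},\qquad\gamma(j)=j+O(p^{-6})\quad\text{for all }\gamma\in\Sigma.\tag{5.3}$$

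**The element $a$.** Put $y=(tu)^{Q-1}$ and $a=jy$. Then $-2/Q\le v(y)<0$, so (i) holds.

For $\gamma=\gamma_{\beta,\eta}$ let
$$y_\gamma^\flat=\big((t^\flat+\beta)\,u^\flat_{\beta,\eta}\big)^{Q-1}\in R.$$
Then $\gamma(y)=(y_\gamma^\flat)^\sharp+O(p^{-2}-2/Q)$. We have $2/Q<p^{-6}$ and $p^{-2}-2/Q>p^{-3}$. So for all $n_\gamma\in\mathcal O_K$, (5.2) and (5.3) give
$$\sum_\gamma n_\gamma\gamma(a)\equiv j\cdot\Big(\sum_\gamma\bar n_\gamma\, y^\flat_\gamma\Big)^\sharp\pmod{\mathfrak m}.$$
The inner sum lies in $R$. So the right side is either zero or of valuation at most $-p^{-3}$. This gives (ii).

It also shows that $\sum n_\gamma y_\gamma^\flat=0$ for $n\in A$. Taking constant terms, we see that $\varphi(\gamma_{\beta,\eta})=(\beta\eta)^{Q-1}$ is orthogonal to $A$. By (2.2),
$$\sum_\gamma\varphi(\gamma)^{Q+1}=\sum_{\beta\in\Lambda}\beta^{q-1}\sum_{\eta\in\Lambda_\beta}\eta^{q-1}=\lambda_0^2\ne0.$$
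This gives (iii).

### 5.3. Conclusion

If $p\nmid e$, then $K$ is a tame extension of $K_0=W(k)[1/p]$. For large $k$, §5.2 gives a counterexample $L_0/K_0$. By (F2), $KL_0/K$ is a counterexample too. Together with §5.1, this proves Theorem A(2).

For odd $p$, parts (1) and (2) leave only finitely many pairs $(e,|k|)$, and hence only finitely many fields. For $p=2$, the extension $K(\sqrt\pi)/K$ fails the criterion for every $K$. This proves Theorem A. ∎

Finiteness of $k$ was used only to ensure that $k$ is perfect and that $\bar P(k)$ has index at most $q$. Both hold when $k$ is algebraically closed, and (F1) and (F2) hold in that setting. This proves the Corollary.

## 6. Proof of Theorem B

For $g\in G\setminus\{1\}$, let $w(g)$ be the largest $i$ with $g\in D_i$, and put $w(1)=\infty$. The defining properties of the Zassenhaus filtration give
$$w(ghg^{-1}h^{-1})\ge w(g)+w(h),\qquad w(g^p)\ge p\,w(g).$$
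Let $\Omega/L$ be a finite extension containing an element $\varpi$ of valuation $e/((p-1)c(G))$. Put $Y_g=\varpi^{-w(g)}(g-1)\in\Omega[G]$ for $g\neq1$, and $Y_1=0$. Here $\Omega$ is central in the group algebra.

The next lemma is an instance of Larson's construction of orders from group valuations [L]. We include a proof.

**Lemma 6.1.** *The $\mathcal O_\Omega$-algebra $\mathfrak A$ generated by the $Y_g$ is a finitely generated $\mathcal O_\Omega$-module.*

*Proof.* Refine the filtration to a chain of normal subgroups $1=G_0\subset G_1\subset\dots\subset G$ with steps of index $p$. Let $\mathfrak A_i$ be the algebra generated by the $Y_h$ with $h\in G_i$.

Fix $g\in G_i\setminus G_{i-1}$ and put $w=w(g)$. All elements of $G_i\setminus G_{i-1}$ have weight $w$, and those of $G_{i-1}$ have weight at least $w$. The identity $g^jh-1=(g^j-1)h+(h-1)$ therefore shows that $\mathfrak A_i$ is generated by $\mathfrak A_{i-1}$ and $Y_g$.

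For $h\in G_{i-1}\setminus\{1\}$,
$$Y_gY_h-Y_hY_g=\varpi^{-w-w(h)}(ghg^{-1}h^{-1}-1)\,hg\ \in\ \mathfrak A_{i-1}+\mathfrak A_{i-1}Y_g.$$
Also
$$Y_g^p=\varpi^{-pw}(g^p-1)-\sum_{j=1}^{p-1}\binom pj\varpi^{(j-p)w}Y_g^j.$$
The first term lies in $\mathfrak A_{i-1}$. The coefficients in the sum are integral because $(p-1)w\,v(\varpi)\le e$. Thus $\mathfrak A_i=\sum_{j<p}\mathfrak A_{i-1}Y_g^j$, and the lemma follows by induction. ∎

Let $v_L(x)\equiv-d-1\pmod n$. After scaling by $K^*$ we may assume $v_L(x)=n-d-1$, that is, $v(x)=-\delta$. By the definition of the different, the trace maps $\mathfrak p_L^{\,n-d-1}$ onto $\mathcal O_K$ and $\mathfrak p_L^{\,n-d}$ into $\pi\mathcal O_K$. The quotient of these two ideals of $L$ is one-dimensional over $k$. So $\mathrm{Tr}_{L/K}(x)$ is a unit.

Let $E$ be an intermediate field and $H=\mathrm{Gal}(L/E)$. The element $\mathrm{Tr}_{L/E}(x)$ has valuation at most $0$, since its trace to $K$ is a unit. So $x'=x/\mathrm{Tr}_{L/E}(x)$ satisfies $v(x')\ge-\delta>-v(\varpi)$. Hence
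$$\mathbf r=\sum_{h\in H}h(x')\,h=1+\sum_{h\in H}h(x')(h-1)\ \in\ 1+\mathfrak m_\Omega\mathfrak A.$$
By Lemma 6.1 the powers of $\mathbf r-1$ tend to zero. So $\mathbf r$ is invertible in $\Omega[H]$.

Suppose $\sum_hb_h\,h(x')=0$ with $b_h\in E$. Applying each element of $H$ to this relation gives $\mathbf r\cdot\sum_hb_hh^{-1}=0$. So all $b_h$ vanish. Thus $x'$, and hence $x$, generates a normal basis of $L/E$. ∎

In characteristic $p$ one may take $\varpi$ of arbitrarily large valuation, and the argument recovers the theorem of Thomas and Elder.

## 7. Proof of Theorem C

Let $K=\mathbb Q_p(\mu_{p^2})$. Let $\zeta$ be a root of unity of order $p^6$, and let $\Pi^{p^2}=\pi$. The extensions $K(\zeta)/K$ and $K(\Pi)/K$ are cyclic, of degrees $p^4$ and $p^2$. Their subextensions of degree $p$ have the distinct breaks $p^2-1$ and $p^2$. So $K(\zeta,\Pi)/K$ is totally ramified, with group $C_{p^4}\times C_{p^2}$.

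Put $y=\zeta\Pi$ and $M=K(y)$. The conjugates of $y$ are the elements of $\mu_{p^4}\,y$, and the factor $C_{p^4}$ permutes them transitively. So $M/K$ is cyclic of degree $p^4$. Its subfield of degree $p^i$ is $M_i=K(y^{p^{4-i}})$.

We apply (F3) with $r=p^2$. The layers of degree $p^2$ are $M_{i+2}/M_i$ for $i=0,1,2$. Such a layer is generated by $y^{p^{2-i}}$, whose $p^2$-th power lies in $M_i$. This generator has valuation $p^{-i}\in v(M_i^*)$, so it can be scaled to a unit. Hence $\mathrm{VC}(M/K)$ holds.

On the other hand, $E=M_1=\mathbb Q_p(\mu_{p^3})$ contains both $y^{p^3}$ and $\mu_{p^3}$. So the line $Ey$ is stable under $\mathrm{Gal}(M/E)$. It contains no unit, because $v(y)=p^{-2}$ does not lie in $v(E^*)=p^{-1}\mathbb Z$. By (F1), $\mathrm{VC}(M/E)$ fails. ∎

## References

Numbered statements in [dSFT] and [E] refer to the arXiv versions.

[B] N. P. Byott, *A valuation criterion for normal basis generators of Hopf–Galois extensions in characteristic p*, J. Théor. Nombres Bordeaux 23 (2011), 59–70.

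[BE] N. P. Byott and G. G. Elder, *A valuation criterion for normal bases in elementary abelian extensions*, Bull. London Math. Soc. 39 (2007), 705–708.

[dSFT] B. de Smit, M. Florence and L. Thomas, *The valuation criterion for normal basis generators*, Bull. London Math. Soc. 44 (2012), 729–737; arXiv:1004.2480.

[E] G. G. Elder, *A valuation criterion for normal basis generators in local fields of characteristic p*, Arch. Math. 94 (2010), 43–47; arXiv:0802.1619.

[L] R. G. Larson, *Hopf algebra orders determined by group valuations*, J. Algebra 38 (1976), 414–452.

[LB] J. Le Borgne, *Optimisation du théorème d'Ax–Sen–Tate et application à un calcul de cohomologie galoisienne p-adique*, Ann. Inst. Fourier 60 (2010).

[MW] R. E. MacKenzie and G. Whaples, *Artin–Schreier equations in characteristic zero*, Amer. J. Math. 78 (1956), 473–485.

[P] B. Poonen, *Maximally complete fields*, Enseign. Math. 39 (1993), 87–106.

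[T] L. Thomas, *A valuation criterion for normal basis generators in equal positive characteristic*, J. Algebra 320 (2008), 3811–3820.
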